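# Exact quantum dynamics outlasts the stretched exponential law in disordered Heisenberg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous results for the relaxation of a polarized state in XYZ Heisenberg models with power-law interactions $1/r^\alpha$ and random positions in $d<\alpha$ dimensions. They concern the full quantum dynamics in the thermodynamic limit. At early times the magnetization and the single-spin purity are convergent power series in $t^{d/\alpha}$, which fixes the initial stretch power $d/\alpha$ and the relaxation time for every anisotropy. At late times the stretched exponential law fails: for almost all couplings the excess purity is at least $c\,t^{-d/\alpha}$. For van der Waals interactions in three dimensions, the purity decays more slowly than any exponential for all couplings, including the XXZ family.

## I. Introduction

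Randomly placed Rydberg spins lose their magnetization along a stretched exponential $\exp[-(t/\tau)^\beta]$ [1]. For Ising interactions this law is exact for both magnetization and single-spin purity, with $\beta=d/\alpha$ [2]. Schultzen *et al.* [3] simulated XXZ and XYZ models semiclassically, with 100 spins, $d=3$ and $\alpha=6$. Their fits gave $\beta\approx1/2$ for both quantities, whatever the symmetry of the Hamiltonian. Franz *et al.* [4] later observed that magnetization curves for different anisotropies collapse when time is rescaled. They explained this by an approximate model of strongly coupled pairs [5]. To our knowledge, these conclusions have not been established for the exact dynamics away from the Ising limit.

Several of the ingredients needed to test them are known in other settings. Concentration expansions of the free induction decay have been evaluated to second order in magnetic resonance [6], and related cluster expansions describe qubit decoherence [7]. Compact ion pairs in a disordered magnet have been found to stay coherent much longer than single ions [8]. Rare polarized regions have been argued to cause subexponential dephasing in one-dimensional systems with a conserved charge [9].

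Here we prove that the picture of Refs. [3,4] is correct at the onset of relaxation, and that the purity decays subexponentially for all anisotropies. We also prove that for generic couplings the purity cannot follow any stretched exponential at late times. Section II defines the model, and Sec. III treats the onset. Section IV gives a late-time bound that includes the XXZ model, and Sec. V gives the algebraic bound for XYZ models. The proofs are in the appendices.

## II. XYZ Heisenberg model

The spins sit at the points of a Poisson process in $\mathbb R^d$. The length unit is chosen so that the density $n$ gives one spin per unit ball on average. The Hamiltonian is

$$H=\sum_{i<j}h_{ij},\qquad h_{ij}=w_{ij}\sum_{a=x,y,z}J_a\,\sigma_a^i\sigma_a^j,\qquad w_{ij}=r_{ij}^{-\alpha},\tag{1}$$

with $\alpha>d$. We choose the time unit so that $\sum_a|J_a|\le1$, whence $\|h_{ij}\|\le w_{ij}$. Throughout,

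$$\beta=d/\alpha,\qquad \delta=J_z-J_y .$$

The initial state is $|{\to}\rangle^{\otimes N}$, and $m_i(t)=\langle\sigma_x^i(t)\rangle$. The other two spin components vanish by symmetry under a $\pi$ rotation about $x$. We add a reference spin $0$ at the origin and define

$$M(t)=\mathbb E\,m_0(t),\qquad Q(t)=\mathbb E\,m_0(t)^2 ,\tag{2}$$

where $\mathbb E$ is the average over positions. The mean single-spin purity is $(1+Q)/2$.

Although the couplings are unbounded, $m_0(t)$ has a thermodynamic limit for all $t$, almost surely. Moreover, $M$ and $Q$ are the limits of the ensemble averages in large clouds (Appendix A).

For $\delta=0$ the initial state is stationary, so we assume $\delta\ne0$. An isolated pair with coupling $w$ has $m_0=\cos(2\delta wt)$. Positive constants $c,C$ may depend on $d$, $\alpha$ and the $J_a$, but not on time or system size.

## III. Onset of stretched exponential relaxation

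**Theorem 1.** Let $z=(2t)^\beta$ and $z_*=(1-\beta)/(2^{1+\beta}e)$. For all couplings and $z<z_*$,

$$M=1+\sum_{k\ge1}a_kz^k,\qquad Q=1+\sum_{k\ge1}b_kz^k,\qquad |a_k|,|b_k|\le z_*^{-k},$$

where

$$a_1=-|\delta|^\beta\,\Gamma(1-\beta)\cos\frac{\pi\beta}2,\qquad b_1=2^{\beta-1}a_1 .\tag{3}$$

The proof is in Appendix B. The value of $a_1$ is the familiar independent-pair result [2,4,6]. The theorem adds control of all higher orders.

It follows that $M=\exp[-(t/\tau)^\beta]+O(t^{2\beta})$ with $\tau^{-1}=2|a_1|^{1/\beta}$. For $d=3$ and $\alpha=6$, the initial stretch power is exactly $1/2$ and

$$\tau=\frac1{\pi|J_z-J_y|}.$$

The purity obeys the same law with $2\tau$ in place of $\tau$.

The agreement with a stretched exponential need not extend to the next order.

**Theorem 2.** Let $\alpha=2d$, and fix $J_x\neq0$ and $J_y$. As $\delta\to0$ from either side, $a_2/|\delta|^{1/2}$ tends to a positive limit.

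The proof is in Appendix C. A stretched exponential requires $a_2=a_1^2/2$, which is of order $|\delta|$. For small $\delta\ne0$ the magnetization is therefore not a stretched exponential. The ratio $a_2/a_1^2$ is unchanged by rescaling time and diverges as $\delta\to0$, so the collapse of Ref. [4] cannot be exact either.

Reference [3] excluded a neighbourhood of $\delta=0$ from its analysis, because relaxation there was too slow to fit. Theorem 2 shows that the law itself breaks down in this region.

## IV. Subexponential relaxation in the Heisenberg XXZ model

The next bound holds for all couplings. It is our strongest late-time result for the XXZ model $J_x=J_y$ with $J_z\neq0$.

**Theorem 3.** For $t\ge1$, $Q(t)\ge\exp(-Ct^{d/(\alpha-d)})$. For $d=3$, $\alpha=6$ and $t\ge e^\pi$,

$$Q(t)\ge\exp\!\big(-Ct/\sqrt{\ln t}\big).\tag{4}$$

The first bound comes from spins at the centre of an empty ball. It is subexponential for $\alpha>2d$, but only exponential for van der Waals interactions in three dimensions.

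To obtain Eq. (4), we continue the position of the reference spin to complex values. At a suitable complex position, a much smaller empty region decouples the spin from its neighbours. Subharmonicity then transfers a lower bound to real positions (Appendix D). Thus the purity in the scale-invariant model of Ref. [3] decays more slowly than every exponential, for every anisotropy.

## V. Algebraic tail in XYZ Heisenberg models

**Theorem 4.** Suppose that $|J_x|,|J_y|,|J_z|$ are all different, or that exactly one of the $J_a$ vanishes. Then

$$Q(t)\ge c\,t^{-d/\alpha}\qquad\text{for all }t\ge1 .\tag{5}$$

If we assume only that $J_x,J_y,J_z$ are all different, then $Q(t)\ge c\,t^{-d}$ for all $t\ge1$.

The mechanism is of the kind observed in Ref. [8]. Under the first hypothesis, every field that the other spins exert on a close pair changes the pair's energy by an amount of order its coupling $w$. The field therefore acts only at second order, and the pair stays coherent for a time of order $w$. A fraction of order $t^{-\beta}$ of the spins belongs to pairs with $w\gtrsim t$. Appendix E proves this with no assumption on the state or the dynamics of the other spins.

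Since $t^{-d/\alpha}$ eventually exceeds every stretched exponential, the purity fits of Ref. [3] can describe only an intermediate time window in the following models, for which Eq. (5) gives $Q\ge c\,t^{-1/2}$:

- the XYZ model $(J_x,J_y,J_z)\propto(0.5,1,\Delta)$ with $|\Delta|\ne0.5,1$;
- the YZ model $(0,1,\Delta)$ with $\Delta\ne0,1$;
- the XX model $(1,1,0)$.

The same bound holds for the mean modulus of the local magnetization, because $\mathbb E|m_0|\ge Q$. In the Ising model, by contrast, $Q$ is a stretched exponential at all times [2]. The late-time law therefore does depend on the anisotropy.

With a blockade radius $r_b$, the bound (5) persists for $1\le t\le c\,r_b^{-\alpha}$ (Appendix E).

## VI. Conclusion

For the exact quantum dynamics, the stretch power $d/\alpha$ governs the onset of relaxation at every anisotropy with $\delta\ne0$. It does not in general govern late times. In every model (1) with three different couplings, the excess purity is bounded below by a power law. For almost all couplings this power is $t^{-d/\alpha}$.

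The results have limits. The proven radius of convergence in Theorem 1 covers only the first few percent of the decay. Theorems 3 and 4 are lower bounds, and their constants are not optimized, so we do not claim that the tail is visible at the times simulated in Ref. [3]. They also do not constrain the signed average $M(t)$, in which oscillating contributions cancel. The late-time form of $M$, and the sharp decay law of $Q$ in the XXZ model, remain open.

## Appendix A: Thermodynamic limit

We repeatedly use the Mecke formula [10]: the expected sum of a function over ordered $k$-tuples of distinct Poisson points is $n^k$ times its integral. In terms of $w=|x|^{-\alpha}$, the radial part of $n\,d^dx$ is $\beta w^{-1-\beta}dw$.

Let $\tau_t^W$ be the Heisenberg evolution generated by the bonds within a finite set $W$. For $W\subset\Lambda$ and $O$ supported in $W$, Duhamel's formula reads

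$$\tau_t^\Lambda(O)=\tau_t^W(O)+\sum_{i\in W,\,j\in\Lambda\setminus W}\int_0^t ds\,\tau^\Lambda_{t-s}\big(\mathrm i[h_{ij},\tau^W_s(O)]\big).\tag{A1}$$

We use it to derive a Lieb–Robinson bound in the self-avoiding-path form of Chen and Lucas [11], which we then average over positions.

Join two spins if their distance is at most $\epsilon=2^{-1/d}$, and call the connected components *blocks*. The expected number of self-avoiding chains of $k$ such steps from a given spin is $2^{-k}$. Hence all blocks are finite almost surely.

Let $W$ be a finite union of blocks containing spin $0$. For a block $u\subset W$, let $C_W(u,t)\le2$ be the supremum of $\|[A,\tau^W_t(\sigma_x^0)]\|$ over operators $A$ on $u$ with $\|A\|\le1$. If $0\notin u$, then $\tau_t^{W\setminus u}(\sigma_x^0)$ commutes with $A$, and Eq. (A1) gives

$$C_W(u,t)\le2\sum_{i\in W\setminus u,\ j\in u}w_{ij}\int_0^tC_{W\setminus u}(u_i,s)\,ds ,$$

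where $u_i$ is the block of $i$.

A *path* is a sequence of $\ell\ge0$ bonds leading from the block of $0$ through distinct blocks. Give it the weight $(2t)^\ell\prod_ew_e/\ell!$. Iterating the last inequality bounds $C_W(u,t)$ by twice the total weight of the paths ending in $u$.

Now let $W$ be the union of the blocks contained in the ball of radius $L$. Let $\Lambda$ be any finite set containing all spins in that ball. By Eq. (A1), $\|\tau_t^\Lambda(\sigma_x^0)-\tau_t^W(\sigma_x^0)\|$ is at most the weight of the paths that end in a block not contained in the ball.

Within each block that a path leaves, connect the entry spin to the exit spin by a self-avoiding chain. All points involved are distinct. In the Mecke formula each chain therefore contributes at most $\sum_k2^{-k}=2$, and the expected weight of all paths is at most

$$\exp\Big(4tn\int_{|x|>\epsilon}|x|^{-\alpha}d^dx\Big)<\infty .$$

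The error is thus the tail of an almost surely convergent sum. It vanishes as $L\to\infty$, uniformly in $\Lambda$.

Since $|m_0|\le1$, the moments of $m_0$ converge too. In a large spherical cloud, all but a vanishing fraction of the spins are far from the boundary. The Mecke formula then identifies $M$ and $Q$ with the limiting ensemble averages.

## Appendix B: Convergence of the expansion

For a set $A$ of $k$ spins other than $0$, define

$$D(A)=\sum_{B\subset A}(-1)^{k-|B|}\,m_0(t;B),$$

where $m_0(t;B)$ is computed with only the spins $B\cup\{0\}$ present. We claim the tree bound

$$|D(A)|\le2^k\sum_T\prod_{e\in T}\min(1,2tw_e),\tag{B1}$$

where $T$ runs over the spanning trees of $A\cup\{0\}$.

Partition $A\cup\{0\}$ into the clusters connected by bonds with $2tw_e\ge1$. Use this same partition for every $B$. Apply Eq. (A1) with $\Lambda=B\cup\{0\}$, taking $W$ to be the part of $\Lambda$ in the cluster of $0$. Each commutator reaches one new cluster. Add that cluster's spins in $\Lambda$ to $W$ and apply Eq. (A1) again.

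This procedure terminates. Its terms are labelled by bond sequences $(e_1,\dots,e_\ell)$ in which each bond reaches a new cluster. Such a term has norm at most $(2t)^\ell\prod_iw_{e_i}/\ell!$. It is absent if one of its bonds has an endpoint outside $\Lambda$.

Suppose a sequence misses a cluster. Its expectation in the product state does not depend on whether a given spin of that cluster lies in $B$. It therefore cancels in $D(A)$.

The remaining sequences form spanning trees on the clusters, and each such tree arises from at most $\ell!$ sequences. Complete it with a fixed tree of strong bonds inside every cluster. This yields distinct spanning trees $T$, and summing over the $2^k$ sets $B$ proves Eq. (B1).

Möbius inversion gives $m_0=\sum_AD(A)$. In a finite ball, the Mecke formula then yields

$$\mathbb E\,m_0=1+\sum_{k\ge1}\frac{n^k}{k!}\int D(x_1,\dots,x_k)\,d^dx_1\cdots d^dx_k .\tag{B2}$$

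Each edge in Eq. (B1) integrates to at most $n\int\min(1,2t|x|^{-\alpha})d^dx=z/(1-\beta)$. There are $(k+1)^{k-1}\le e^kk!$ trees. Hence the $k$th term is absolutely bounded by $[2ez/(1-\beta)]^k$.

For $z<z_*$, dominated convergence extends Eq. (B2) to all of $\mathbb R^d$. Since $D$ depends only on the products $tw_e$, the $k$th term then equals $a_kz^k$ with $a_k$ independent of $t$.

For $Q$, write $m_0^2$ as the expectation of $\sigma_x^0\otimes\sigma_x^0$ in two copies of the system. This doubles the bond norms and replaces $z$ by $2^\beta z$ in the bounds.

Finally, for $\omega>0$,

$$\beta\int_0^\infty(1-\cos\omega w)\,w^{-1-\beta}dw=\omega^\beta\,\Gamma(1-\beta)\cos(\pi\beta/2).$$

Applying this to $\cos(2\delta wt)$ and to its square gives Eq. (3). ∎

## Appendix C: Second order near $J_y=J_z$

Set $t=1/2$, so that $z=1$. In this appendix the constants are uniform in $\delta$.

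For an isolated group of spins let $F=\sum_i(1-m_i)$. For three spins at $0,x,y$, put $\Phi=\sum_{\rm pairs}F-F_{\rm triple}$. This is the sum of $D$ over the three choices of reference spin. By translation and permutation symmetry,

$$a_2=\frac{n^2}2\int_{|x|\le|y|,\,|x-y|}\Phi\;d^dx\,d^dy .$$

Put $w=|x|^{-\alpha}$, $\Omega=|\delta|w$ and $w'=|y|^{-\alpha}$.

*Domination.* In this domain $|x-y|\ge|y|/2$, so Eq. (B1) gives $|\Phi|\le C\min(1,w')$. The initial state is stationary at $\delta=0$ and is annihilated by $\sum_i(1-\sigma_x^i)$. Hence also $|\Phi|\le C\min(1,\Omega^2)$. Together these give

$$|\Phi|\le C\min(1,\Omega)^{2/3}\min(1,w')^{2/3}.$$

This is integrable against the radial measure $\tfrac14|\delta|^{1/2}(\Omega w')^{-3/2}d\Omega\,dw'$. We may therefore take $\delta\to0$ at fixed $\Omega$ and $w'$.

*Limit.* In this limit $H=wh_0+K+o(1)$, where $h_0$ is the pair Hamiltonian at $J_z=J_y$ and

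$$K=\pm\Omega\,\sigma_z^0\sigma_z^1+w'\sum_aJ_a(\sigma_a^0+\sigma_a^1)\sigma_a^2 .$$

As $w\to\infty$, the evolution converges, up to a phase, to that generated by $K$ projected onto the initial eigenspace of $h_0$. This is the usual secular limit. It follows from Eq. (E1) below, with $S=O(1/w)$ removing the off-diagonal blocks of $K$. The singlet is never populated.

The limiting $F_{\rm triple}$ has the form $\sum_\nu p_\nu(1-\cos\omega_\nu t)$. The $p_\nu$ are homogeneous of degree zero in $(\Omega,w')$, and the $\omega_\nu$ of degree one. Setting $w'=0$ gives $F$ for the close pair, while $F$ for the other two pairs tends to zero.

Integrate along rays of fixed $s\propto w'/\Omega$, using $\int_0^\infty(1-\cos\omega\Omega)\Omega^{-2}d\Omega=\pi|\omega|/2$. The limit of $a_2/|\delta|^{1/2}$ is then a positive multiple of

$$I=\int_0^\infty[\mu(0)-\mu(s)]\,s^{-3/2}ds,\qquad\mu=\sum_\nu p_\nu|\omega_\nu|\ \text{ at fixed }\Omega .$$

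It remains to show that $I>0$.

*Case $J_x\ne J_y$.* The pair is confined to $|{\to\to}\rangle$ and $|{\leftarrow\leftarrow}\rangle$, and $\sigma_x^2$ is conserved. The pair performs detuned Rabi oscillations:

$$F=\frac{2\Omega^2}{\Lambda^2}(1-\cos2\Lambda t),\qquad\Lambda^2=\Omega^2+4J_x^2w'^2 .$$

Thus $\mu=4\Omega^2/\Lambda$ decreases strictly with $s$, and $I>0$.

*Case $J_x=J_y$.* The pair acts as a spin one, $\mathbf S$. Up to a constant, $K=\eta S_z^2+\tfrac13b\,\mathbf S\cdot\boldsymbol\sigma^2$, with $\eta=2\delta w$ and $b=6J_xw'$.

The initial state lies in the total-spin quartet, with amplitudes $(1,\sqrt3,\sqrt3,1)/\sqrt8$. Consider the sector with total $z$ spin $1/2$, spanned by a quartet state $q$ and a doublet state $p$. Measured from the energy of the sector $3/2$, the Hamiltonian there is $-\mathcal K$, where

$$\mathcal K=\begin{pmatrix}2\eta/3&-\sqrt2\eta/3\\-\sqrt2\eta/3&\eta/3+b\end{pmatrix}.$$

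Its level splitting is $\Lambda=(\eta^2-2\eta b/3+b^2)^{1/2}$. The negative sectors follow by a $\pi$ rotation about $x$, which gives $p$ a relative minus sign. Evaluating the total raising operator yields

$$F=\tfrac32\big(1-\mathrm{Re}\langle q|e^{\mathrm i\mathcal Kt}|q\rangle\big)+\tfrac94|\langle p|e^{\mathrm i\mathcal Kt}|q\rangle|^2=\tfrac32\langle q|1-\cos\mathcal Kt|q\rangle+\frac{\eta^2}{\Lambda^2}(1-\cos\Lambda t).$$

Take $|\eta|=1$ and $s=|b|$. If $\eta b>0$, then $\mathcal K$ is definite. If $\eta b<0$, then $|\mathcal K|=(\mathcal K^2+|\det\mathcal K|)/\Lambda$. The two cases give, respectively,

$$\mu=1+\frac1{\sqrt{1-2s/3+s^2}},\qquad\mu=\frac{2+s}{\sqrt{1+2s/3+s^2}} .$$

Both functions satisfy $\mu(0)=2$ and $\mu\le2+s/\sqrt8$. Both are at most $2$ for $s\ge2/3$, and at most $1.36$ for $s\ge4$. Therefore

$$I\ge0.64\int_4^\infty s^{-3/2}ds-\frac1{\sqrt8}\int_0^{2/3}s^{-1/2}ds=0.64-\frac1{\sqrt3}>0 .\qquad∎$$

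## Appendix D: Subexponential bound

Work in a large finite ball. Let $g_j$ be the couplings of the reference spin, allow them to be complex, and put $G=\sum_j|g_j|$. Define $f=\langle e^{\mathrm iHt}\sigma_x^0e^{-\mathrm iHt}\rangle$, which is an entire function of the $g_j$. The Dyson series around the Hermitian Hamiltonian of the other spins gives

$$|f-1|\le e^{2tG}-1 .\tag{D1}$$

*Spherical void.* A ball of radius $R$ is empty with probability $e^{-R^d}$. Given this, $\mathbb E\,G\le CR^{d-\alpha}$. Take $R^{\alpha-d}$ to be a large multiple of $t$. By Markov's inequality, $f\ge1/2$ with conditional probability at least $1/2$. This proves the first bound.

*Complex position.* Let $d=3$ and $\alpha=6$, and place the reference spin at $(\zeta,0,0)$. To the spin with axial coordinate $\xi_j$ and distance $\rho_j$ from the axis, assign $u_j=\xi_j+\mathrm i\rho_j$. Then

$$g_j(\zeta)=(\zeta-u_j)^{-3}(\zeta-\bar u_j)^{-3}.$$

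Set

$$\kappa=\frac{\ln t}\pi\ge1,\qquad h^3=C_0t\sqrt\kappa,\qquad s=\frac h\kappa,\qquad b=\frac h{\sqrt\kappa},$$

where $C_0$ is a large constant. Let $\mathcal R$ be the rectangle $|\mathrm{Re}\,\zeta|\le s$, $0\le\mathrm{Im}\,\zeta\le2h$.

Condition on there being no spin with $\mathrm{dist}(u_j,\mathcal R)<s$ or $|u_j-\mathrm ih|<b$. In real space this region is a thin disc together with a torus. Its volume is at most $C(h^2s+hb^2)=2Ch^3/\kappa$. The event therefore has probability at least $\exp(-Ct/\sqrt\kappa)$. On this event $f(\zeta)$ is holomorphic in a neighbourhood of $\mathcal R$.

We need two conditional averages. The volume element is $2\pi\rho\,d\rho\,d\xi$, and $\rho|\mathrm ih-\bar u|^{-3}\le h^{-2}$. Hence

$$\mathbb E\,G(\mathrm ih)\le\frac{2\pi n}{h^2}\int_{|u-\mathrm ih|>b}\frac{d^2u}{|u-\mathrm ih|^3}=\frac{3\pi}{h^2b}=\frac{3\pi}{C_0t}.$$

On $\mathcal R$ we have $|g_j|\le\mathrm{dist}(u_j,\mathcal R)^{-6}$. Treating the regions $|u|\le5h$ and $|u|>5h$ separately gives

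$$\mathbb E\,\sup_{\mathcal R}G\le C(h^3s^{-6}+h^{-3})\le C\kappa^6/t .$$

By Markov's inequality and Eq. (D1), with conditional probability at least $1/2$,

$$|f(\mathrm ih)|\ge\tfrac12\qquad\text{and}\qquad\sup_{\mathcal R}\ln|f|\le C\kappa^6 .\tag{D2}$$

Let $\omega$ be the harmonic measure of the real side of $\mathcal R$, seen from $\mathrm ih$. Let $\nu$ be the corresponding normalized measure on that side. The harmonic function

$$\cos\frac{\pi\,\mathrm{Re}\,\zeta}{2s}\;\frac{\sinh[\pi(2h-\mathrm{Im}\,\zeta)/2s]}{\sinh(\pi h/s)}$$

is at most $1$ on the real side and vanishes on the other three. Evaluating it at $\mathrm ih$ gives $\omega\ge[2\cosh(\pi\kappa/2)]^{-1}\ge1/(2\sqrt t)$.

Since $\ln|f|$ is subharmonic [12], Eq. (D2) implies

$$-\ln2\le\omega\int\ln|f|\,d\nu+C\kappa^6 .$$

Jensen's inequality then gives $\int|f|^2d\nu\ge\exp(-C\kappa^6\sqrt t)$.

For real $\zeta$, $f$ is the physical magnetization. By translation invariance and Appendix A, its unconditioned average $\mathbb E|f(\zeta)|^2$ tends to $Q(t)$ for every real $\zeta$. The measure $\nu$ is not random, so

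$$Q(t)\ge\tfrac12\exp\big(-Ct/\sqrt\kappa-C\kappa^6\sqrt t\big).$$

This implies Eq. (4). ∎

## Appendix E: Algebraic bound

We use an integration by parts of Schrieffer–Wolff type (cf. Ref. [13]). Let $H=H_0+V$, with $H$ and $H_0$ Hermitian. For any operator $S$, define $R=V-[H_0,S]$. Then

$$\frac d{ds}\,e^{\mathrm iH_0s}(1+S)e^{-\mathrm iHs}=-\mathrm i\,e^{\mathrm iH_0s}(R+SV)e^{-\mathrm iHs},$$

so that

$$\mathcal E:=\|e^{-\mathrm iHt}-e^{-\mathrm iH_0t}\|\le2\|S\|+t\|R\|+t\|S\|\,\|V\| .\tag{E1}$$

*Setting.* Work in a large finite ball. Condition on the unit ball containing exactly one spin besides $0$, located at $y$ with $|y|\le1/2$. This has probability density $e^{-1}n\,d^dy$. Label that spin $1$ and put $w=|y|^{-\alpha}$. The remaining spins, called the bath, form a Poisson process outside the unit ball.

Let $H_0=wh+H_B$, where $wh=h_{01}$ and $H_B$ contains all bonds within the bath. Let $V$ be the coupling between pair and bath. With $g_j=|x_j|^{-\alpha}$ and $G=\sum_jg_j$, we have $\|V\|\le CG$ and $\mathbb E\,G^2\le C$.

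The three operators $\sigma_a^0\sigma_a^1$ commute. Let $\{a,b,c\}=\{x,y,z\}$. Each of $\sigma_a^0$ and $\sigma_a^1$ reverses the eigenvalues of $\sigma_b^0\sigma_b^1$ and $\sigma_c^0\sigma_c^1$, and so changes $h$ by $\pm2(J_b\pm J_c)$. Under the first hypothesis of Theorem 4, these values are nonzero whenever $J_a\ne0$. Hence

$$V=\sum_{j,\nu}A^j_\nu\,\sigma^j_\nu,\qquad[wh,A^j_\nu]=\lambda_\nu A^j_\nu,\qquad|\lambda_\nu|\ge cw,\qquad\|A_\nu^j\|\le Cg_j .$$

Here $\nu$ takes finitely many values, $A^j_\nu$ acts on the pair, and $\sigma_\nu^j$ is a Pauli matrix of bath spin $j$.

*Choice of $S$.* The bath contains arbitrarily strong bonds, which can be resonant with the pair. We separate them as follows. For bath spins $j\ne k$ define

$$f_{jk}=\min(1,w_{jk}/w),\qquad p_j=\sum_kf_{jk}.$$

Call $j$ *slow* if $p_j<1$, and *fast* otherwise. For slow $j$ we have $w_{jk}=wf_{jk}$ for all $k$. Choose

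$$S=\sum_{j\ \rm slow}\sum_\nu A^j_\nu\Big(\frac{\sigma^j_\nu}{\lambda_\nu}-\sum_{k\ \rm slow}\frac{[h_{jk},\sigma^j_\nu]}{\lambda_\nu^2}\Big).$$

Then $\|S\|\le CG/w$, and a direct calculation gives

$$R=\sum_{j\ \rm fast}\sum_\nu A_\nu^j\sigma^j_\nu-\sum_{j\ \rm slow}\sum_\nu A^j_\nu\Big(\sum_{k\ \rm fast}\frac{[h_{jk},\sigma^j_\nu]}{\lambda_\nu}-\sum_{k\ \rm slow}\frac{[H_B,[h_{jk},\sigma^j_\nu]]}{\lambda_\nu^2}\Big).$$

In the first sum we use $1\le p_j^2$, and in the second $1\le p_k$. The double commutator in the third has norm at most $4w^2f_{jk}(p_j+p_k)$. Therefore

$$\|R\|\le C\sum_jg_j\Big(p_j^2+\sum_kf_{jk}p_k\Big)=C(2X+Y),\tag{E2}$$

where, with all indices distinct,

$$X=\sum_{j,k}g_jf_{jk}^2,\qquad Y=\sum_{j,k,l}g_jf_{jk}(f_{jl}+f_{kl}).$$

*Average over the bath.* Let $1\le t\le w$ and $f(x)=\min(1,|x|^{-\alpha}/w)$. For $\theta>\beta$,

$$n\int f^\theta\,d^dx=\frac\theta{\theta-\beta}\,w^{-\beta}.$$

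The function $\min(1,\cdot)$ is subadditive, so the Mecke formula gives

$$\mathbb E\min(1,tX)\le n^2\iint\min\big(1,t|x|^{-\alpha}f(x')^2\big)\,d^dx\,d^dx'=\frac{t^\beta}{1-\beta}\,n\int f^{2\beta}d^dx'\le C\Big(\frac tw\Big)^\beta .$$

For $Y$, apply $\min(1,u)\le u^\theta$ to each term, with $\theta=\min(1,2\beta)>\beta$:

$$\mathbb E\min(1,tY)\le2t^\theta\Big(n\int_{|x|>1}|x|^{-\alpha\theta}d^dx\Big)\Big(n\int f^\theta d^dx\Big)^2\le C\Big(\frac tw\Big)^{2\beta}.$$

The other terms in Eq. (E1) are at most $C(G+tG^2)/w$, whose mean is at most $Ct/w$. Thus, uniformly in the system size,

$$\mathbb E\,[\min(1,\mathcal E)\mid y]\le C(t/w)^\beta .\tag{E3}$$

*Average over the pair.* Under $H_0$ the pair is isolated, so $|m_0-\cos2\delta wt|\le2\min(1,\mathcal E)$. It follows that

$$\mathbb E[m_0^2\mid y]\ge\cos^2(2\delta wt)-C(t/w)^\beta .$$

Keep only $w\in[Kt,2Kt]$, where $K\ge2^\alpha$ is a constant. On this interval the probability density of $w$ is at least $e^{-1}\beta(2Kt)^{-1-\beta}$. Therefore

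$$Q(t)\ge\frac{\beta}{2e}\,(2Kt)^{-\beta}\Big(\frac12-\frac1{4|\delta|Kt^2}-CK^{-\beta}\Big).$$

For large $K$ the bracket is at least $1/4$ for all $t\ge1$. Taking the thermodynamic limit proves Eq. (5).

*Distinct couplings with $J_b=-J_c$.* Replace $w_{1j}$ by $w_{0j}$ in $V$. This changes $\mathcal E$ by at most $Ct|y|G$. The new coupling contains only the operators $\sigma_a^0+\sigma_a^1$. These annihilate the singlet and connect triplet states whose energies differ by $2w(J_b-J_c)\ne0$.

Equation (E3) therefore holds with an additional term $Ct|y|$. Now keep $w\in[(Kt)^\alpha,2(Kt)^\alpha]$, so that $t|y|\le1/K$. The same calculation gives $Q\ge c\,t^{-d}$. ∎

*Blockade.* Suppose that spins are removed from the Poisson sample by a rule that deletes only spins with a neighbour closer than $r_b$. Random sequential addition is such a rule. Deleting bath spins can only decrease $G$, $X$ and $Y$, and the pair survives if $|y|>r_b$. The bound (5) therefore holds, uniformly in the system size, for $1\le t<r_b^{-\alpha}/(2K)$.
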